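\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\newtheorem{defi}{Definition}

\begin{document}

\begin{center}
{\LARGE A short proof of the Caro-Hansberg bound\\[1ex] on the $k$-independence number}\\[4ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a graph $G$ and an integer $k \ge 0$, let $\alpha_k(G)$ be the largest order of an induced subgraph of $G$ with maximum degree at most $k$. Caro and Hansberg [Electron. J. Combin. 20 (2013), P33] showed that $\alpha_k(G) \ge \frac{k+1}{\lceil d \rceil+k+1}n$ if $G$ has $n$ vertices and average degree $d$, and Kogan later removed the ceiling. We prove the full theorem of Caro and Hansberg, together with Kogan's improvement, by one extremal choice and one count of edges. The same choice also leads to $\alpha_k(G) \ge \sum_{v} \frac{k+1}{\deg(v)+k+1}$, which answers a question of Bojilov, Caro, Hansberg and Nenov.
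\end{abstract}

\section{Introduction}

Let $G$ be a graph of order $n$ and average degree $d(G)$, and let $k \ge 0$ be an integer. A set $S$ of vertices is \emph{$k$-independent} if each of its members has at most $k$ neighbors in $S$. The largest size of such a set is the \emph{$k$-independence number} $\alpha_k(G)$. For $k=0$, the classical lower bounds are $\frac{n}{d(G)+1}$, due to Tur\'an \cite{Tur}, and $\sum_v \frac{1}{\deg(v)+1}$, due to Caro \cite{Caro} and Wei \cite{Wei}. For general $k$, a theorem of Caro and Tuza \cite{CaTu} gives $\alpha_k(G) \ge \frac{k+2}{2(d(G)+1)}n$ when $d(G) \ge k+1$. Caro and Hansberg \cite{CaHa} found the correct constant for large average degree. Their main theorem is a bound that depends on the residue of $\lceil d(G) \rceil$ modulo $k+1$ and implies $\alpha_k(G) \ge \frac{k+1}{\lceil d(G) \rceil+k+1}n$. Kogan \cite{Kog} then replaced $\lceil d(G) \rceil$ by $d(G)$.

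The proofs in \cite{CaHa} and \cite{Kog} share a plan, which is also followed for hypergraphs in \cite{ZhCh}. The graph is replaced by several disjoint copies of itself to secure a divisibility condition, and vertices of large degree are deleted one by one, up to a calculated number. If the process stops early, Lov\'asz's partition theorem \cite{Lov} is applied. Otherwise, one checks that the average degree has dropped far enough for an induction. The proof given here needs none of these steps. We repeatedly remove a $k$-independent set that receives at least $k+1$ edges from every remaining vertex, and we count these edges. Such sets were discovered by Favaron \cite{Fav} in her solution of a conjecture of Fink and Jacobson on domination, and we include the three-sentence proof that they exist. For $k=0$ they are the maximal independent sets, and the count becomes a classical proof of Tur\'an's theorem. Our contribution is the observation that these two old ideas together give the whole theorem of Caro and Hansberg.

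Graphs are finite and simple. We write $V(G)$, $n(G)$ and $e(G)$ for the vertex set, the order and the number of edges of $G$, so that $d(G) = 2e(G)/n(G)$. The graph without vertices is allowed, except where we divide by the order. If $S \subseteq V(G)$, then $G[S]$ and $G-S$ are the subgraphs induced by $S$ and by $V(G) \setminus S$, respectively. The integer $k \ge 0$ is arbitrary throughout.

Section 2 contains the complete proof and the algorithm that comes with it. Section 3, which is not needed for that proof, gives a bound in terms of the degree sequence. Section 4 states an open problem.

\section{Removing dominating sets: the short proof}

We use the parameter introduced in \cite{CaHa}, but we do not require $d$ to be an integer.

\begin{defi}
For a real number $d \ge 0$, let $f(k,d)$ be the infimum of $\alpha_k(G)/n(G)$ over all graphs $G$ with $d(G) \le d$.
\end{defi}

The first lemma is Favaron's, and so is the idea of proving it by maximizing a weighted difference between the numbers of vertices and edges.

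\begin{lem}[Favaron \cite{Fav}, 1985]\label{lem_dom}
Every graph $G$ has a $k$-independent set $S$ such that each vertex outside $S$ has at least $k+1$ neighbors in $S$.
\end{lem}

\begin{proof}
Among all subsets of $V(G)$, choose $S$ to maximize
$$w(S) = \left(k+\tfrac12\right)|S| - e(G[S]).$$
No vertex of $S$ has $k+1$ or more neighbors in $S$, since removing it would increase $w$. No vertex outside $S$ has $k$ or fewer neighbors in $S$, since adding it would increase $w$.
\end{proof}

\begin{lem}\label{lem_count}
If $G$ is a graph of order $n$ and $q \ge 1$ is an integer, then
$$e(G) \ge (k+1) \sum_{i=1}^q \bigl(n - i\,\alpha_k(G)\bigr).$$
\end{lem}

\begin{proof}
Let $G_0 = G$ and, for $i = 1, \ldots, q$, let $G_i = G_{i-1} - S_i$, where $S_i$ is a set given by Lemma \ref{lem_dom} for $G_{i-1}$. Each $S_i$ is $k$-independent in $G$, so $n(G_i) \ge n - i\,\alpha_k(G)$. Every vertex of $G_i$ has at least $k+1$ neighbors in $S_i$. Hence step $i$ removes at least $(k+1)(n - i\,\alpha_k(G))$ edges, and we sum over $i$.
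\end{proof}

It only remains to choose $q$. For integer $d$, the following is the main theorem of \cite{CaHa} (Theorem 3.7 in the arXiv version), with the bound of \cite{Kog} inserted in item (3).

\begin{thm}[Caro, Hansberg \cite{CaHa}; Kogan \cite{Kog}]\label{main}
Let $d \ge 0$ be real, and let $t$ be the number with $0 < t \le k+1$ for which $d+t$ is an integer multiple of $k+1$.
\begin{itemize}
\item[(1)] $f(k,d) \ge \frac{(k+1)(d+2t)}{(d+k+t+1)(d+t)} \ge \frac{k+1}{d+k+1}$.
\item[(2)] If $d \le k$, then $f(k,d) \ge \frac{2k+2-d}{2k+2}$. If $d = 1 \le k$, the graph $K_{1,k+1} \cup kK_1$ attains this value, so that $f(k,1) = \frac{2k+1}{2k+2}$.
\item[(3)] Every graph $G$ of order $n$ satisfies $\alpha_k(G) \ge \frac{k+1}{d(G)+k+1}n \ge \frac{k+1}{\lceil d(G) \rceil+k+1}n$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Let $G$ have order $n$ and $d(G) \le d$. Lemma \ref{lem_count} with $q = \frac{d+t}{k+1}$ gives
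$$dn \ge 2e(G) \ge (k+1)q\,\bigl(2n - (q+1)\alpha_k(G)\bigr) = (d+t)\bigl(2n - (q+1)\alpha_k(G)\bigr).$$
Solving for $\alpha_k(G)$, we get
$$\frac{\alpha_k(G)}{n} \ge \frac{d+2t}{(q+1)(d+t)} = \frac{(k+1)(d+2t)}{(d+k+t+1)(d+t)}.$$
The second inequality of (1) holds because
$$(d+2t)(d+k+1) - (d+k+t+1)(d+t) = t(k+1-t) \ge 0.$$
(2) Substitute $t = k+1-d$ in (1). The graph $K_{1,k+1} \cup kK_1$ has order $2k+2$, average degree $1$ and $k$-independence number $2k+1$.\\
(3) Take $d = d(G)$ in (1).
\end{proof}

Note that the case $k=1$ needs no separate treatment. Item (1) gives $f(1,d) \ge \frac{2}{d+2}$ for even $d$ and $f(1,d) \ge \frac{2(d+2)}{(d+1)(d+3)}$ for odd $d$, which are the exact values found in \cite{CaHa}.

The proof of Lemma \ref{lem_dom} uses only that $w$ cannot be increased by moving a single vertex. Moreover, the computations above remain valid with $\max_i |S_i|$ in place of $\alpha_k(G)$. Therefore the following procedure finds a $k$-independent set of the size guaranteed by Theorem \ref{main}.

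\medskip
\noindent
{\bf Algorithm 1}\\[1ex]
INPUT: a graph $G$ of order $n \ge 1$ and an integer $k \ge 0$.
\begin{itemize}
\item[(1)] Set $S := \emptyset$.
\item[(2)] As long as adding a vertex to $S$ or removing one from $S$ increases $w(S)$, do so.
\item[(3)] Record $S$ and set $G := G-S$. If a vertex is left, GO TO (1).
\end{itemize}
OUTPUT: a largest recorded set.

\medskip
Each move in (2) raises $w$ by at least $\frac12$, so a round that ends with the set $S$ has at most $(2k+1)|S|$ moves. The recorded sets are nonempty and partition the vertex set, so there are at most $(2k+1)n$ moves in all. If we store for each vertex its number of neighbors in $S$, a move takes time $O(n)$, and the total running time is $O((k+1)n^2)$.

\section{From the average degree to the degree sequence}

Bojilov, Caro, Hansberg and Nenov \cite[Section 4]{BCHN} asked whether the following extension of the Caro-Wei bound holds, and we know of no earlier answer. It follows from a single application of Lemma \ref{lem_dom}. The quadratic program in the proof is modeled on that of Motzkin and Straus \cite{MoSt}, whose theorem is a known route to the case $k=0$.

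\begin{thm}\label{thm_deg}
Every graph $G$ satisfies $\displaystyle \alpha_k(G) \ge \sum_{v \in V(G)} \frac{k+1}{\deg(v)+k+1}$.
\end{thm}

\begin{proof}
Let $A$ be the adjacency matrix of $G$ and let $M = I + \frac{1}{k+1}A$. For nonnegative vectors $x$ indexed by $V(G)$, define
$$F(x) = 2\sum_v x_v - x^T M x.$$
Since $F$ is continuous and $F(x) \le \sum_v (2x_v - x_v^2)$, it attains its maximum at some $y \ge 0$. Let $U = \{v : y_v > 0\}$. For $v \in U$, the partial derivative of $F$ with respect to $x_v$ vanishes at $y$, that is, $(My)_v = 1$. In particular, $F(y) = \sum_v y_v$.

Let $S \subseteq U$ be a set given by Lemma \ref{lem_dom} for $G[U]$, and let $s$ be its characteristic vector. Each $v \in U$ lies in $S$ or has at least $k+1$ neighbors in $S$, so $(Ms)_v \ge 1$. As $M$ is symmetric,
$$\alpha_k(G) \ge |S| = s^T M y = y^T M s \ge \sum_v y_v = F(y).$$
Finally, let $z_v = \frac{k+1}{\deg(v)+k+1}$. Using $2z_uz_v \le z_u^2 + z_v^2$ for every edge $uv$, we obtain
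$$z^T M z \le \sum_v \left(1 + \frac{\deg(v)}{k+1}\right) z_v^2 = \sum_v z_v.$$
Hence $\alpha_k(G) \ge F(y) \ge F(z) \ge \sum_v z_v$.
\end{proof}

By convexity, Theorem \ref{thm_deg} implies Theorem \ref{main}(3). For $d$-regular graphs with $d$ not divisible by $k+1$, however, the first bound of Theorem \ref{main}(1) is larger.

\section{An open problem}

Let $g_k(d)$ be the first lower bound on $f(k,d)$ in Theorem \ref{main}(1). This function equals $\frac{k+1}{d+k+1}$ at the multiples of $k+1$ and is linear between consecutive multiples, so it is convex and decreasing. A positive answer to the following question would thus contain the lower bounds of both Theorem \ref{main} and Theorem \ref{thm_deg}.

\begin{prob}
Does every graph $G$ satisfy $\alpha_k(G) \ge \sum_{v \in V(G)} g_k(\deg(v))$?
\end{prob}

\end{document}
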